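\documentclass[aps,twocolumn,floatfix,pra,a4paper]{revtex4-2}
\usepackage{times,amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{Exact Minimum Detection Efficiencies for Genuine Multipartite Nonlocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detector losses are a main obstacle to certifying genuine multipartite nonlocality. The best known efficiency thresholds for three parties, $75\%$ for time-ordered ($T_2$) nonlocality and $88.1\%$ for Svetlichny nonlocality, belong to two particular inequalities. Here we determine the minimum detection efficiency (MDE) exactly, over all states, measurements and inequalities, for any number of parties, any numbers of settings and unequal detectors. For $N$ parties with $m$ settings each, the MDE for $T_2$ nonlocality is $N/(N+m-1)$. For tripartite Svetlichny nonlocality it is $(1+\sqrt{13})/6\approx76.8\%$ with two settings and about $63.2\%$ with three. The case $N=2$ shows that quantum theory attains the Massar--Pironio bound for all numbers of settings. The optimal tests use many Bell pairs, and their thresholds are unchanged by $29\%$ white noise on each pair. We also give tests with small systems: two qubits per party show $T_2$ nonlocality above $70.3\%$, and four qubits per party show Svetlichny nonlocality above $74.3\%$.
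\end{abstract}

\maketitle

{\it Introduction.--}
Bell's theorem \cite{Bell,CHSH} allows one to certify quantum behaviour from observed statistics alone, and device-independent protocols rest on this possibility. With three or more parties one can ask for more, namely that no model in which the parties split into two groups explains the data. Svetlichny introduced this genuine nonlocality with unrestricted signalling inside each group \cite{Svetlichny}. Later definitions allow only time-ordered signalling, or none \cite{Gallego,Bancal}.

Every such test faces the detection loophole: a hidden variable model can imitate nonlocality by choosing when the detectors stay silent \cite{Pearle}. For two parties with two settings, the efficiency must exceed $2/3$ \cite{Eberhard,MP}. More settings and larger dimensions lower this value \cite{Massar,VPB,Marton,Miklin}. For $m_A$ and $m_B$ settings, Massar and Pironio gave a local model that works up to efficiency $(m_A+m_B-2)/(m_Am_B-1)$ \cite{MP}. Cao and Peng proved this bound tight for general no-signalling correlations \cite{CaoPeng}. Both works left open whether quantum correlations attain it beyond two settings.

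Less is known about genuine nonlocality. Early analyses of Svetlichny's inequality required efficiencies near $97\%$ \cite{Xiang,Gebhart}. Ghosh {\it et al.} \cite{Ghosh} lowered this to $88.1\%$ by numerical optimization. They also showed that a $T_2$ inequality of Ref.~\cite{Bancal} can be violated exactly when
\begin{equation}\label{old}
4\eta_A\eta_B\eta_C>\eta_A\eta_B+\eta_B\eta_C+\eta_A\eta_C ,
\end{equation}
that is, above $75\%$ for equal detectors. To our knowledge these are the lowest values reported; see also the review \cite{Review}. The unbounded violations found by Amr, Palazuelos and de Vicente \cite{Amr} imply that the thresholds tend to zero as the resources grow, but they do not give the threshold of any fixed scenario.

In this work we find both thresholds exactly in every scenario, with dimension and number of outcomes left free (Theorems \ref{tT} and \ref{tS}). The lower bounds extend the guessing model of Ref.~\cite{MP}. For the upper bounds we take from Ref.~\cite{CaoPeng} the idea of a test that no classical strategy can pass on two settings per side. We apply it across every bipartition, and we replace the post-quantum boxes used there by Bell pairs. We then show that small systems already go below $75\%$ (Theorems \ref{tsmallT} and \ref{tsmallS}).

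{\it Causal constraints and genuine nonlocality.--}
Consider $N\ge2$ parties. Party $i$ chooses one of $m_i\geq2$ settings $x_i$ and obtains an outcome $a_i$ from a finite set. For a set $G$ of parties, let $\bar G$ be its complement, let $x_G$ and $a_G$ be its settings and outcomes, and put $m_G=\prod_{i\in G}m_i$. A correlation is Svetlichny local, written $P\in S_2$, if
\begin{equation}\label{hybrid}
P(a|x)=\sum_\lambda q_\lambda\,P_\lambda(a_{G}|x_{G})\,P_\lambda(a_{\bar G}|x_{\bar G}).
\end{equation}
Here $q_\lambda$ is a probability distribution, and the split into nonempty groups $G,\bar G$ may depend on $\lambda$.

If all factors can be chosen no-signalling, then $P\in NS_2$. The class $T_2$ \cite{Bancal} requires a decomposition (\ref{hybrid}) for every time order of the measurements, in which no party signals to an earlier one. The weights and splits are the same for all orders, and each factor depends only on the order within its own group. Thus
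\begin{equation*}
NS_2\subseteq T_2\subseteq S_2 .
\end{equation*}
The three classes are convex and closed under local processing of outcomes. For $N=2$ each is the set of Bell-local correlations.

Every factor in (\ref{hybrid}) is a mixture of deterministic functions $x_G\mapsto a_G$. If the factor respects a time order, the chain rule lets us choose these functions so that no outcome depends on a later setting. We call a pair of such functions, one for each group, a deterministic strategy.

{\it Minimum detection efficiency (MDE).--}
We use the standard loss model \cite{MP,Ghosh}. Each party receives one particle, of any finite dimension. Detector $i$ clicks with probability $\eta_i\in(0,1]$, independently of everything else. A silent detector is recorded as the outcome $\bot$, and no round is discarded.

Let $Q$ be the quantum correlation for perfect detectors. Let $Q^F$ be the correlation in which the parties in $F$ always output $\bot$ and the others follow the marginal of $Q$. The observed correlation is
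\begin{equation}\label{lossy}
P=p_0\Big(Q+\sum_{F\neq\emptyset}r_F\,Q^F\Big),
\end{equation}
where
\begin{equation*}
p_0=\prod_{i}\eta_i,\qquad r_i=\frac{1-\eta_i}{\eta_i},\qquad r_F=\prod_{i\in F}r_i .
\end{equation*}
We ask for which efficiencies some quantum $Q$ puts $P$ outside a given class. For equal efficiencies, the infimum of these values is the MDE of that class. In Ref.~\cite{Ghosh} the infimum runs over states and measurements for one fixed inequality. Here it also runs over all inequalities with the given numbers of settings.

The answer is governed by the two quantities
\begin{equation}\label{gammas}
\Gamma_T=\sum_{i=1}^N\frac{r_i}{m_i-1},\qquad
\Gamma_S=\sum_{0<|F|<N}\frac{r_F}{m_F-1}.
\end{equation}

{\it MDE for $T_2$ nonlocality.--}
We start with a condition that every successful test must satisfy.

\begin{Lemma}\label{lmodel}
If $\Gamma_T\geq1$, then $P\in NS_2$ for every quantum $Q$.
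\end{Lemma}

\begin{proof}
For a group $G$ with $0<|G|<N$, define a model $E^G$ as follows. The hidden variable consists of a uniformly random guess $x'_G$ and outcomes $a'_G$ drawn from $Q(a'_G|x'_G)$. The group outputs $a'_G$ if $x_G=x'_G$. Otherwise all its members output $\bot$. The other parties always answer according to $Q$ conditioned on $(x'_G,a'_G)$.

A correct guess reproduces $Q$. A wrong guess gives $Q^G$, because $Q$ is no-signalling. Hence
\begin{equation*}
m_GE^G=Q+(m_G-1)Q^G .
\end{equation*}
By construction $E^G\in S_2$. If $G$ is a single party, both factors are no-signalling, so $E^G\in NS_2$. Also $Q^F\in NS_2$ for $F\ne\emptyset$, since a silent party factors out.

Take weights $t_G\geq0$ on these groups with $\sum_Gt_G=1$, and put $t_F=0$ when $F$ contains all parties. Then (\ref{lossy}) can be written as
\begin{align}
P={}&p_0\sum_Gt_Gm_GE^G\nonumber\\
&+p_0\sum_{F\neq\emptyset}\big[r_F-t_F(m_F-1)\big]Q^F. \label{decomp}
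\end{align}
The coefficients sum to one by normalization. They are nonnegative if $t_G\leq r_G/(m_G-1)$ for every $G$. When $\Gamma_T\geq1$, such weights can be chosen on single parties alone, and so $P\in NS_2$.
\end{proof}

We next look for a Bell inequality that matches this model. A \emph{rule} declares each round in which all detectors click to be won or lost, as a function of the settings and outcomes. We call a rule \emph{square-free} if it has the following property. Take any split $G|\bar G$, two joint settings $u\neq u'$ of $G$, and two joint settings $v\neq v'$ of $\bar G$. Assign outcomes of $G$ to each of $u,u'$ and outcomes of $\bar G$ to each of $v,v'$, none of them $\bot$. Then at least one of the four rounds $(u,v)$, $(u,v')$, $(u',v)$, $(u',v')$ is lost.

Let the settings be uniformly random. We write $W$ for the probability that all detectors click and the round is won, and $L$ for the probability that all click and the round is lost. We write $D_F$ for the probability that exactly the parties in $F$ are silent.

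\begin{Lemma}\label{lineq}
For a square-free rule, every $P\in T_2$ satisfies
\begin{equation}\label{IT}
\mathcal I_T:=W-3L-\sum_{i=1}^N\frac{D_{\{i\}}}{m_i-1}\leq0 .
\end{equation}
\end{Lemma}

\begin{proof}
Fix a time order. By linearity it suffices to treat one deterministic strategy that respects it, with split $G|\bar G$. Let $U$ be the set of joint settings of $G$ on which all its members click, and define $V$ likewise for $\bar G$. All $N$ detectors click exactly on $U\times V$. If this set is empty, then $W=0$ and (\ref{IT}) holds.

Suppose $|U|,|V|\geq2$. Every $2\times2$ subrectangle of $U\times V$ contains a lost round, and all points lie in equally many such subrectangles. Averaging gives $L\geq(W+L)/4$, that is, $W\le3L$.

In the remaining case we may assume $U=\{u\}$. Then $W\leq|V|/M$, where $M=\prod_im_i$. Let $i$ be the last party of $G$ in the time order. Let $u'$ be any of the $m_i-1$ joint settings that differ from $u$ only at $i$. The other members of $G$ act before $i$, so they still click on $u'$. Since $u'\notin U$, party $i$ is silent. Hence $i$ is the only silent party on $(u',v)$ for every $v\in V$, and
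\begin{equation*}
D_{\{i\}}\geq(m_i-1)|V|/M\geq(m_i-1)W .\qedhere
\end{equation*}
\end{proof}

Inequality (\ref{IT}) is useful only if quantum systems can win under a square-free rule. A certain win is impossible, since there is no bipartite pseudo-telepathy with two settings \cite{GMS}. An almost certain win is enough, however. Two-setting correlations with many outcomes are known to approach an algebraic bound \cite{Zohren}. We obtain what we need from simultaneous CHSH tests on many pairs \cite{Barrett,Araujo}, using a common setting for a whole block of pairs.

\begin{Lemma}\label{lquantum}
Let $\ell_i=\lceil\log_2m_i\rceil$ and $K=\sum_{i<j}\ell_i\ell_j$. For every $n\ge1$ there are a square-free rule and a quantum strategy with $Kn$ Bell pairs whose losing probability, for perfect detectors, satisfies
\begin{equation}\label{delta}
\delta\leq K\exp\!\big[-n(\sqrt2-1)^2/8\big].
\end{equation}
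\end{Lemma}

\begin{proof}
Label the settings of party $i$ by distinct bit strings $x_i=(x_i^1,\dots,x_i^{\ell_i})$. For all $i<j$, $k\leq\ell_i$ and $l\leq\ell_j$, parties $i$ and $j$ share a block of $n$ pairs in the state $(\ket{00}+\ket{11})/\sqrt2$. On each pair of this block, party $i$ measures $\sigma_z$ if $x_i^k=0$ and $\sigma_x$ if $x_i^k=1$. Party $j$ measures $[\sigma_z+(-1)^{x_j^l}\sigma_x]/\sqrt2$. The outcome of a party is the list of all the bits it obtains.

A pair \emph{fails} if its two bits do not add up to $x_i^kx_j^l$ modulo $2$. The round is won if each of the $K$ blocks has fewer than $n/4$ failures. For any settings the pairs fail independently, each with probability
\begin{equation*}
\frac12-\frac1{2\sqrt2}=\frac14-\frac{\sqrt2-1}{4}.
\end{equation*}
Hoeffding's inequality \cite{Hoeffding} bounds by $e^{-2ns^2}$ the probability that the mean of $n$ independent bits exceeds its expectation by $s$ or more. Taking $s=(\sqrt2-1)/4$ and summing over the blocks gives (\ref{delta}).

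To see that the rule is square-free, take $u\neq u'$ and $v\neq v'$ with any assigned outcomes. Some bit $x_i^k$ with $i\in G$ differs between $u$ and $u'$. Some bit $x_j^l$ with $j\in\bar G$ differs between $v$ and $v'$. Consider one pair in the block belonging to these two bits, and add its four conditions modulo $2$. Each assigned outcome bit appears twice, so the outcomes contribute $0$. The product $x_i^kx_j^l$ equals $1$ in exactly one of the four rounds, so the targets contribute $1$. The pair therefore fails in at least one round. The block has at least $n$ failures over the four rounds, and one of these rounds has at least $n/4$.
\end{proof}

The three lemmas together determine the threshold.

\begin{theorem}\label{tT}
A quantum experiment with $m_i$ settings and efficiency $\eta_i$ for party $i$ can produce $P\notin T_2$ if and only if $\Gamma_T<1$. The same holds for $NS_2$. In the symmetric case,
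\begin{equation}\label{etaT}
\eta^{T_2}_{\min}=\frac{N}{N+m-1}.
\end{equation}
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lmodel}. With losses, the strategy of Lemma \ref{lquantum} has $W=p_0(1-\delta)$, $L=p_0\delta$ and $D_F=p_0r_F$. Therefore
\begin{equation}\label{valueT}
\mathcal I_T=p_0\,(1-4\delta-\Gamma_T).
\end{equation}
If $\Gamma_T<1$, then by (\ref{delta}) this is positive for $n\geq47\ln[4K/(1-\Gamma_T)]$. Lemma \ref{lineq} gives $P\notin T_2$, and hence $P\notin NS_2$.
\end{proof}

For three parties with two settings, $\Gamma_T<1$ is exactly condition (\ref{old}). The test of Ref.~\cite{Ghosh} is thus optimal among all two-setting tests. A third setting lowers the MDE to $60\%$, and a fourth to $50\%$.

For $N=2$ and equal detectors, the condition reads $\eta>(m_A+m_B-2)/(m_Am_B-1)$. Quantum correlations therefore attain the Massar--Pironio bound, which answers the question left open in Refs.~\cite{MP,CaoPeng}.

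For fixed $m$, the value (\ref{etaT}) tends to one as $N$ grows. Ordinary nonlocality behaves in the opposite way, since with two settings any efficiency above $N/(2N-1)$ suffices for it \cite{LS}.

The correlations $E^{\{i\}}$ and $Q^F$ in Lemma \ref{lmodel} can be produced from biseparable states, and biseparable states always give correlations in $NS_2$. Hence $\Gamma_T<1$ is also the exact condition for device-independent certification of genuine multipartite entanglement.

{\it Background noise.--}
Suppose that each Bell pair is mixed independently with white noise, leaving visibility $\nu$. A pair now fails with probability $1/4-(\sqrt2\nu-1)/4$. For $\nu>1/\sqrt2$, the proof of Lemma \ref{lquantum} gives
\begin{equation*}
\delta\leq K\exp\!\big[-n(\sqrt2\nu-1)^2/8\big].
\end{equation*}
A noise fraction below $1-1/\sqrt2\approx29.3\%$ per pair thus increases the number of pairs needed, but leaves the MDE unchanged.

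Suppose instead that the whole state is replaced by an arbitrary one with probability $p$. Then $\delta$ grows by at most $p$. By (\ref{valueT}), the violation survives for large $n$ whenever $p<(1-\Gamma_T)/4$. For three parties with two settings and $\eta=92\%$, this allows $p=18\%$. The three-qubit test of Ref.~\cite{Ghosh}, which uses a far smaller system, tolerates about $1.6\%$.

{\it MDE for Svetlichny nonlocality.--}
Unrestricted signalling gives the hidden variable model a further option: a whole group can fall silent when any one of its settings is guessed wrongly. The next theorem shows that this accounts for the entire difference between the two thresholds.

\begin{theorem}\label{tS}
A quantum experiment with $m_i$ settings and efficiency $\eta_i$ for party $i$ can produce $P\notin S_2$ if and only if $\Gamma_S<1$. For three parties in the symmetric case,
\begin{equation}\label{etaS}
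\eta^{S}_{\min}=\frac{6}{\sqrt{3(m+1)(7m-1)}-3(m-1)} .
\end{equation}
\end{theorem}

\begin{proof}
If $\Gamma_S\geq1$, there are weights $0\le t_G\leq r_G/(m_G-1)$ on the groups with $0<|G|<N$ that sum to one. Equation (\ref{decomp}) then shows that $P\in S_2$.

For the converse, we show that for a square-free rule every $P\in S_2$ satisfies
\begin{equation}\label{IS}
\mathcal I_S:=W-3L-\sum_{0<|F|<N}\frac{D_F}{m_F-1}\leq0 .
\end{equation}
Take a deterministic strategy, and define $U$ and $V$ as in Lemma \ref{lineq}. The arguments for $U\times V=\emptyset$ and for $|U|,|V|\geq2$ did not use the time order. So let $U=\{u\}$, which gives $W\leq|V|/M$.

There are $(m_G-1)|V|$ settings $(u',v)$ with $u'\neq u$ and $v\in V$. On each of them the silent parties form a nonempty set $F\subseteq G$. Each therefore contributes
\begin{equation*}
\frac1{M(m_F-1)}\geq\frac1{M(m_G-1)}
\end{equation*}
to the sum in (\ref{IS}). That sum is at least $|V|/M\geq W$, which proves (\ref{IS}).

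The strategy of Lemma \ref{lquantum} gives $\mathcal I_S=p_0(1-4\delta-\Gamma_S)$. This is positive for large $n$ if $\Gamma_S<1$. For three symmetric parties, $\Gamma_S=1$ reads
\begin{equation*}
\frac{3r}{m-1}+\frac{3r^2}{m^2-1}=1 .
\end{equation*}
Inserting the positive root into $\eta=1/(1+r)$ gives (\ref{etaS}).
\end{proof}

With two settings, as in Svetlichny's own inequality, the MDE is $(1+\sqrt{13})/6\approx76.8\%$. Table \ref{tab} lists further values. If two detectors are perfect, the third needs only $\eta_C>1/m_C$. For two settings this is $50\%$, against the numerical value of about $51\%$ quoted in Ref.~\cite{Review}. Both statements on noise carry over, with $\Gamma_S$ in place of $\Gamma_T$.

\begin{table}[t]
\caption{Threshold efficiencies for three parties with equal detectors. The first row refers to two fixed inequalities. The other rows are the optima over all tests, rounded.}\label{tab}
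\begin{ruledtabular}
\begin{tabular}{lccc}
 & Settings & $T_2$ & Svetlichny\\ \hline
Ref.~\cite{Ghosh} & 2 & $75\%$ & $88.1\%$\\ \hline
Theorems \ref{tT} and \ref{tS} & 2 & $75\%$ & $76.8\%$\\
 & 3 & $60\%$ & $63.2\%$\\
 & 4 & $50\%$ & $53.9\%$\\
 & 5 & $42.9\%$ & $47.1\%$\\
 & 10 & $25\%$ & $29.0\%$
\end{tabular}
\end{ruledtabular}
\end{table}

{\it $T_2$ nonlocality with two qubits per party.--}
In the tests above, the number of qubits grows only logarithmically with $1/(1-\Gamma_T)$ or $1/(1-\Gamma_S)$. The constants are large, however, and our estimate asks for hundreds of qubits in each particle. We now show that much smaller systems already improve on the known values. The first test combines a variant of the three-qubit state of Ref.~\cite{Ghosh} with Svetlichny's game on a GHZ state.

\begin{theorem}\label{tsmallT}
Let $\omega=(2+\sqrt2)/4$. Three parties with two qubits and four settings each can produce $P\notin T_2$ whenever
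\begin{equation}\label{condsmall}
5\omega\,\eta_A\eta_B\eta_C>\eta_A\eta_B+\eta_B\eta_C+\eta_A\eta_C .
\end{equation}
For equal detectors this is $\eta>6(2-\sqrt2)/5\approx70.3\%$.
\end{theorem}

\begin{proof}
A setting consists of a type, $g$ or $h$, and a bit. The bits of Alice, Bob and Charlie are $x,y,z$, and all probabilities below are averaged over them. Each party either \emph{responds} with a bit ($a$, $b$ or $c$) or outputs $\bot$.

For a triple $s$ of types, let $R_s$ be the probability that all three respond. Let $W_s$ be the probability that all respond and
\begin{equation}\label{svgame}
a\oplus b\oplus c=xy\oplus yz\oplus zx .
\end{equation}
Let $R_{AB}$ be the probability that Alice and Bob respond when both use type $g$, and define $R_{BC}$ and $R_{AC}$ likewise. We claim that every $P\in T_2$ satisfies
\begin{align}
\mathcal J:={}&2W_{ggg}+W_{hgg}+W_{ghg}+W_{ggh}\nonumber\\
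&-R_{AB}-R_{BC}-R_{AC}\nonumber\\
&-2(R_{hhg}+R_{hgh}+R_{ghh})\leq0 .\label{J}
\end{align}

Write $P=P^A+P^B+P^C$, where $P^A$ collects the terms of (\ref{hybrid}) in which Alice is alone, and so on. The orders $A<B<C$ and $A<C<B$ give the same $P^B$ and $P^C$. They therefore give the same $P^A$. So $P^A$ has a decomposition for each order of Bob and Charlie, and in particular it is no-signalling. The same holds for $P^B$ and $P^C$. By symmetry it suffices to prove (\ref{J}) for $P^A$.

We have $\mathcal J=\mathcal J_B+\mathcal J_C-2R_{ghh}$, where
\begin{align*}
\mathcal J_B={}&W_{ggg}+W_{ggh}+\tfrac12W_{hgg}\\
&-R_{AB}-\tfrac12R_{BC}-2R_{hgh}
\end{align*}
and $\mathcal J_C$ is obtained by exchanging Bob and Charlie. We bound $\mathcal J_B$ on deterministic strategies in which Alice is alone and Bob precedes Charlie. Both $R_{AB}$ and $R_{BC}$ are well defined for these. Let $\alpha$ and $\beta$ be the fractions of type-$g$ settings on which Alice and Bob respond, so that $R_{AB}=\alpha\beta$. There are three cases.

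(i) Alice responds on some setting of type $h$. Then $2R_{hgh}$ is at least the probability that Bob (type $g$) and Charlie (type $h$) both respond. Hence $W_{ggh}\leq2R_{hgh}$. Also $W_{ggg}\leq R_{AB}$ and $W_{hgg}\leq R_{BC}$.

(ii) Alice never responds on type $h$, and $\alpha\leq1/2$. Then $W_{hgg}=0$, $W_{ggg}\leq R_{BC}/2$ and $W_{ggh}\leq R_{AB}$.

(iii) Alice never responds on type $h$, and $\alpha=1$, with answers $a_0,a_1$. Again $W_{hgg}=0$. For given $y,z$, condition (\ref{svgame}) can hold for both values of $x$ only if $y\oplus z=a_0\oplus a_1$. For each $y$ this singles out one value of $z$. For the other value, at most one $x$ wins. Hence $W_{ggh}\leq3\beta/4$ and $W_{ggg}\leq R_{BC}/2+\beta/4$, while $R_{AB}=\beta$.

In each case $\mathcal J_B\leq0$. The decomposition of $P^A$ with the opposite order gives $\mathcal J_C\leq0$ in the same way. This proves (\ref{J}).

To violate (\ref{J}), let the first qubits of the three parties be in the state
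\begin{equation*}
\ket{\Psi_\theta}=\frac{\theta(\ket{011}+\ket{101}+\ket{110})-2\ket{111}}{\sqrt{4+3\theta^2}},
\end{equation*}
and let the second qubits be in $(\ket{000}+\ket{111})/\sqrt2$. Put
\begin{equation*}
\ket g=\frac{\ket0+\theta\ket1}{\sqrt{1+\theta^2}},\qquad\ket h=\ket0 .
\end{equation*}
A party responds if its detector clicks and its first qubit is found in the state named by its type. Its answer comes from measuring $\cos\phi\,\sigma_x+\sin\phi\,\sigma_y$ on the second qubit. Alice takes $\phi=\pi x/2-\pi/12$, and the others do likewise. The three-party correlator is $\cos[\pi(x+y+z)/2-\pi/4]$, so (\ref{svgame}) holds with probability $\omega$ when all respond.

Projecting any two qubits of $\ket{\Psi_\theta}$ onto $\ket g\ket g$ leaves the vector $\sqrt\kappa\ket0$, where
\begin{equation*}
\sqrt\kappa=\frac{\theta^3}{(1+\theta^2)\sqrt{4+3\theta^2}} .
\end{equation*}
Projecting any two qubits onto $\ket h\ket h$ gives zero. Therefore
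\begin{align*}
\mathcal J/\kappa={}&\omega\Big(3+\frac2{1+\theta^2}\Big)\eta_A\eta_B\eta_C\\
&-\eta_A\eta_B-\eta_B\eta_C-\eta_A\eta_C .
\end{align*}
Under (\ref{condsmall}) this is positive for small $\theta>0$.
\end{proof}

{\it Svetlichny nonlocality with four qubits per party.--}
As in Ref.~\cite{Amr}, we let each pair of parties play a bipartite game. Ours combines all the Mermin--Peres squares of two qubits \cite{Mermin,Peres}.

Let $\gamma_1,\dots,\gamma_5$ be the anticommuting operators $\sigma_x\otimes\sigma_x$, $\sigma_x\otimes\sigma_y$, $\sigma_x\otimes\sigma_z$, $\sigma_y\otimes\mathbb I$ and $\sigma_z\otimes\mathbb I$. Attach observables to the edges of the complete graph on $\{1,\dots,6\}$ by $O_{j6}=\gamma_j$ and $O_{jk}=i\gamma_j\gamma_k$ for $j<k\leq5$. Observables on distinct edges commute if the edges are disjoint, and anticommute otherwise. Each of the $15$ perfect matchings $\mu$ thus gives three commuting observables. Their product is $\epsilon_\mu\mathbb I$ with $\epsilon_\mu=\pm1$, because $\gamma_1\cdots\gamma_5=-\mathbb I$.

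In the \emph{matching game}, each of two players receives a perfect matching $\mu$ and assigns signs with product $\epsilon_\mu$ to its edges. They win if they agree on all common edges. With two Bell pairs they always win: one measures the three observables and the other their transposes. Classically, we bound the size of a winning rectangle, as in Ref.~\cite{Buhrman}.

\begin{Lemma}\label{lrect}
Suppose that fixed answers on sets $X$ and $Y$ of matchings win on all of $X\times Y$. Then $|X||Y|\leq144$.
\end{Lemma}

\begin{proof}
Split the six vertices into two triples, which can be done in ten ways. The six matchings that cross a given split correspond to permutations. They form two parity classes of three matchings each, which we call partners. This gives $20$ classes $\tau$, with partners $\tau^*$. Each matching crosses four splits, so it lies in four classes.

The nine edges that cross a split form a $3\times3$ array with rows $\tau$ and columns $\tau^*$. Two entries in different rows and columns share a vertex, so they anticommute. Reordering the product of the nine observables from row order to column order exchanges nine such pairs. Hence $\prod_{\mu\in\tau}\epsilon_\mu=-\prod_{\mu\in\tau^*}\epsilon_\mu$. It follows that $\tau\subseteq X$ and $\tau^*\subseteq Y$ cannot both hold.

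Let $\bar X$ and $\bar Y$ be the complements of $X$ and $Y$. Say that $\mu\in\bar X$ blocks $\tau$ if $\mu\in\tau$, and that $\mu\in\bar Y$ blocks $\tau$ if $\mu\in\tau^*$. All $20$ classes must be blocked, so $|\bar X|+|\bar Y|\geq5$. Suppose that equality holds. Then each class is blocked exactly once.

Two matchings without a common edge form a $6$-cycle, and they lie in a common class. Two matchings with exactly one common edge differ by a transposition, and they lie in partner classes. Since no class is blocked twice, any two members of $\bar X$ share an edge, and so do any two members of $\bar Y$. For the same reason, no member of $\bar X$ shares exactly one edge with a member of $\bar Y$.

We may assume that $|\bar X|\geq3$ and, after relabelling, that $\bar X$ contains $\{12,34,56\}$ and $\{12,35,46\}$. A matching that shares an edge with both must contain $12$. So $\bar X$ consists of the three matchings through $12$, and $\bar Y$ is nonempty. But every matching shares exactly one edge with one of these three. This is clear if it contains $12$. Otherwise it has an edge inside $\{3,4,5,6\}$, and that edge lies in one of the three. This is a contradiction.

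Hence $|X|+|Y|\leq24$, which gives $|X||Y|\leq144$.
\end{proof}

\begin{theorem}\label{tsmallS}
Three parties with four qubits each, making Pauli measurements, can produce $P\notin S_2$ whenever $\eta_A\eta_B\eta_C>(16/25)^2$. For equal detectors this is $\eta>(16/25)^{2/3}\approx74.3\%$.
\end{theorem}

\begin{proof}
Each pair of parties shares two Bell pairs and plays the matching game. A party's setting specifies one matching for each of its two games, so there are $225$ settings. A round is won if all three games are won. The quantum strategy has $L=0$ and $W=\eta_A\eta_B\eta_C$.

Suppose $P\in S_2$. Every deterministic strategy that occurs with positive weight then has $L=0$. Take one of them, say with split $A|BC$, whose all-click set $U\times V$ is nonempty. Let $X_B$ be the set of Alice's matchings for the game with Bob that occur in $U$. Let $Y_B$ be the set of Bob's matchings for that game that occur in $V$.

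For each of these matchings, pick one element of $U$ or $V$ in which it occurs, and take the answer given there. These answers win on all of $X_B\times Y_B$, so $|X_B||Y_B|\leq144$ by Lemma \ref{lrect}. The game between Alice and Charlie gives sets with $|X_C||Y_C|\leq144$ in the same way. The four matchings involved are independent and uniform, so
\begin{equation*}
W\leq\frac{|X_B||Y_B||X_C||Y_C|}{15^4}\leq\Big(\frac{16}{25}\Big)^2 .
\end{equation*}
Averaging over the strategies gives $\eta_A\eta_B\eta_C\leq(16/25)^2$.
\end{proof}

{\it Discussion.--}
We have found the exact detection efficiencies at which quantum theory can display genuine multipartite nonlocality. For any numbers of parties and settings, the condition is $\Gamma_T<1$ against time-ordered or no-signalling groups, and $\Gamma_S<1$ against Svetlichny's models. The models used for necessity need only that $Q$ is no-signalling, so post-quantum correlations would tolerate no more loss. For three parties, the Svetlichny threshold falls from $88.1\%$ to $76.8\%$ with no additional settings, and both thresholds decrease as $1/m$.

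The optimal values are approached with large dimensions and many outcomes. They also rely on the usual assumption that the system of each party is detected or lost as a whole. Theorems \ref{tsmallT} and \ref{tsmallS} go below $75\%$ in local dimensions $4$ and $16$. We do not claim that these two tests are optimal, and we have not analysed their tolerance to noise. The MDE at fixed dimension remains open. In particular, we do not know whether one qubit per party can show $T_2$ nonlocality below $75\%$.

\end{document}
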